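# A Short Proof of an O(1)-Approximation for Minimum Spanning Tree Interdiction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In minimum spanning tree (MST) interdiction, edges of total cost at most $B$ may be deleted from a graph, with the aim of making its lightest remaining spanning tree heavy. Zenklusen (FOCS 2015) proved that this problem has a $14$-approximation. His proof and its successors compute a pair of Lagrangian solutions and round them recursively along a tree of connected components. We obtain a $5$-approximation with neither step. We maximize a single ratio, write the vertices in a row, and cut the row greedily into blocks. Each block gives a feasible solution, and the best of these solutions and one minimum cut achieves the guarantee.

## 1 Introduction

Interdiction problems ask how much damage an adversary with limited resources can do to the optimum of a network problem. An instance of *MST interdiction* consists of a loopless undirected multigraph $G=(V,E)$, weights $w:E\to\mathbb Z_{\ge0}$, costs $c:E\to\mathbb Z_{>0}$ and a budget $B\in\mathbb Z_{>0}$. A set $R\subseteq E$ with $c(R)\le B$ is an *interdiction set*. Its value $\operatorname{val}(R)$ is the weight of an MST of $(V,E\setminus R)$. We seek an interdiction set of the largest value, and we call this value $\mathrm{OPT}$.

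Frederickson and Solis-Oba [3] gave an $O(\log|E|)$-approximation for this NP-hard problem. The first constant factor, $14$, is the main theorem of Zenklusen [10]. Linhares and Swamy [5] found a simpler proof that gives the factor $5$, and refined it to $4$. Recently, Luo, Wang, Wang and Yu [6] reached $2+\epsilon$ by combining the rounding procedure of [5] with an enumeration of cuts.

### 1.1 Our results and techniques

We give a short proof of Zenklusen's theorem, in the following stronger form.

**Theorem 1.** *MST interdiction has a deterministic polynomial-time $5$-approximation, and in particular a $14$-approximation.*

By a reduction from [10], this carries over to the metric traveling salesman problem (TSP).

**Theorem 2.** *Metric TSP interdiction has a $10$-approximation.*

Our contribution is the proof, since these factors are already known. The simplest earlier proof we know is the $5$-approximation of [5], which has three parts:

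1. Compute two optimal solutions of a Lagrangian problem, one on each side of the budget.
2. Encode the components created by the larger solution as a *tree knapsack* instance, and relate its LP value and its integral solutions to interdiction.
3. Describe the extreme points of this LP and round them iteratively, charging the loss to a chain in the tree.

We replace the first part by the maximization of one ratio, and the other two by a counting argument. The weight of an MST is a sum of component counts, one for each weight threshold. The difficulty is to create many components at all thresholds with the same deletions. However, the vertices can be ordered so that all components, at all thresholds, are intervals. If $q$ components begin in some block of consecutive vertices, then $q-1$ of them also end there. Cutting these off leaves at least $q$ components, because the rest of the graph supplies one more. Hence splitting the order into blocks loses nothing in total, at any threshold.

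The proof needs no rounding of weights, no LP, no induction over thresholds, and no case distinction between sets above and below the budget. Its only nontrivial subroutines are minimum cut and submodular function minimization, which [5, 6, 10] use as well.

Several ingredients are borrowed. From [10] we take the plan of finding a set with high value per cost by submodular minimization and then extracting a feasible subset. The charging of each edge to both endpoints and the use of a minimum cut as a fallback also come from there. The threshold $W$ and the function $h$ below are those of [5]. The search for the best ratio is standard in fractional programming (cf. [1]), the interval order is the usual leaf order of a laminar family, and the blocks are formed by the next-fit rule of bin covering. To our knowledge, the splitting statement (Theorem 3) and its use with the ratio of Lemma 4 are new.

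### 1.2 Further related work

With only one relevant threshold, the problem becomes budgeted graph disconnection, which has a $2$-approximation [2]. In such one-level problems it is a familiar step to cut off components with cheap boundaries, as in the $k$-cut algorithm of Ravi and Sinha [8]. Factors below $2$ for MST interdiction are hard under the Small Set Expansion Hypothesis (see [6]). If the objective is the *increase* in MST weight, a logarithmic approximation is known [7].

### Organization of the paper

Section 2 collects standard facts. Section 3 derives Theorem 1 from the splitting statement, whose algorithm and analysis occupy Sections 4 and 5. Section 6 treats metric TSP. Appendix A, which is not needed for Theorem 1, shows that the same counting also recovers the factor $4$ of [5].

## 2 Preliminaries

Let $n=|V|\ge2$. As in [10], we assume that no interdiction set disconnects $G$. (Otherwise a minimum cut is optimal.) For an integer $t$, let $E_{\le t}=\{e\in E: w(e)\le t\}$. For $U\subseteq E$, the *$t$-components of $U$* are the vertex sets of the connected components of $(V,E_{\le t}\setminus U)$. We write $\sigma_t(U)$ for their number.

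Let $W$ be the smallest edge weight such that every cut of $(V,E_{\le W})$ costs more than $B$. Let $R_0$ be a minimum cost cut of $(V,E_{\le W-1})$, which is empty if that graph is disconnected. Both are found by minimum cut computations. By the choice of $W$, the set $R_0$ is an interdiction set. A spanning tree that avoids $R_0$ must cross this cut with an edge of weight at least $W$, so

$$\operatorname{val}(R_0)\ge W. \tag{1}$$

For every $U\subseteq E$, within the budget or not, define

$$h(U)=\sum_{t=0}^{W-1}\sigma_t(U).$$

If $R$ is an interdiction set, then Kruskal's algorithm on $(V,E\setminus R)$ picks exactly $\sigma_t(R)-1$ edges of weight greater than $t$. This number is zero for $t\ge W$. Summing over all integers $t\ge0$ gives

$$\operatorname{val}(R)=h(R)-W\qquad\text{for every interdiction set }R. \tag{2}$$

Clearly $0\le h\le nW$. We can evaluate $h$ in polynomial time, because $E_{\le t}$ changes only when $t$ reaches an edge weight. Moreover, $\sigma_t(U)=n-r(E_{\le t}\setminus U)$, where $r$ is the submodular rank function of the graphic matroid. Hence $h$ is supermodular.

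We use the following classical result [4, 9]: *if $f:2^E\to\mathbb Q$ is submodular and can be evaluated in polynomial time, then a set minimizing $f$ can be found in polynomial time.*

## 3 Outline of our approach

The heart of the proof is that any edge set can be split into few interdiction sets with no loss in the total of $h$.

**Theorem 3.** *Given any $U\subseteq E$, one can compute in polynomial time interdiction sets $R_1,\dots,R_k$ such that*

$$1\le k\le\frac{B+2c(U)}{B}\qquad\text{and}\qquad\sum_{j=1}^k h(R_j)\ge h(U).$$

We prove this in Sections 4 and 5. The best of the sets $R_j$ satisfies $h(R_j)\ge B\,h(U)/(B+2c(U))$, so we choose $U$ to make this ratio large.

**Lemma 4.** *One can find in polynomial time a set $U\subseteq E$ with*

$$\frac{B\,h(U)}{B+2c(U)}\ge\frac{\mathrm{OPT}+W}{3}.$$

*Proof.* Call an integer $K\ge0$ *attainable* if some $U\subseteq E$ satisfies

$$K\,(B+2c(U))-3B\,h(U)\le0 .$$

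The left side is submodular in $U$. We can therefore test whether $K$ is attainable, and find a witness $U$ if it is. The attainable integers form an initial segment of $\{0,\dots,3nW\}$, so binary search finds the largest one. We return its witness.

An optimal interdiction set $R^*$ has $B+2c(R^*)\le3B$, and $h(R^*)=\mathrm{OPT}+W$ by (2). Thus $\mathrm{OPT}+W$ is attainable, which proves the bound. ∎

*Proof of Theorem 1.* Apply Theorem 3 to the set $U$ from Lemma 4, and return the best of $R_0,R_1,\dots,R_k$. Let $\mathrm{ALG}$ be its value. By (2),

$$\mathrm{ALG}+W\ \ge\ \max_{1\le j\le k}h(R_j)\ \ge\ \frac{B\,h(U)}{B+2c(U)}\ \ge\ \frac{\mathrm{OPT}+W}{3}.$$

Since $W\le\mathrm{ALG}$ by (1), we obtain $\mathrm{OPT}\le3\,\mathrm{ALG}+2W\le5\,\mathrm{ALG}$. ∎

## 4 Algorithm proving Theorem 3

Fix $U\subseteq E$. For a vertex $v$, let $d(v)$ be the total cost of the edges of $U$ incident to $v$. Write $d(S)=\sum_{v\in S}d(v)$, so that $d(V)=2c(U)$.

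A linear order of $V$ is *compatible with $U$* if, for every $t$, each $t$-component of $U$ is an interval of the order. Such an order is easy to compute. The partitions of $V$ into $t$-components get finer as $t$ decreases, and at most $n$ of them are distinct. List the parts of the coarsest partition one after another, group the vertices inside each part according to the next partition, and so on.

> **Algorithm 1: splitting $U$ into interdiction sets**
>
> 1. List $V$ in an order compatible with $U$.
> 2. Cut the list from left to right into nonempty blocks $V_1,\dots,V_k$. Close the current block $V_j$ as soon as $d(V_j)>B$ or the list ends.
> 3. For each $j$, let $I_j$ be $V_j$ without its last vertex, and output
> $$R_j=\{e\in U: e\text{ has at least one endpoint in }I_j\}.$$

## 5 Analysis of the algorithm

*Proof of Theorem 3.* The block $V_j$ was still open before its last vertex was added. Hence $c(R_j)\le d(I_j)\le B$, and $R_j$ is an interdiction set. Every block other than the last has $d(V_j)>B$. Hence $(k-1)B\le d(V)=2c(U)$, which is the bound on $k$.

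Now fix $t$. Let $q_j$ be the number of $t$-components of $U$ whose first vertex lies in $V_j$. We claim that

$$\sigma_t(R_j)\ge q_j. \tag{3}$$

We may assume $q_j\ge1$. Call these components $A_1,\dots,A_{q_j}$, from left to right. For $i<q_j$, the interval $A_i$ begins in $V_j$ and ends before the first vertex of $A_{q_j}$, which is also in $V_j$. So $A_i\subseteq I_j$.

Every edge of $E_{\le t}$ that leaves such an $A_i$ belongs to $U$, because $A_i$ is a $t$-component of $U$. The edge also has an endpoint in $I_j$, so it belongs to $R_j$. Thus no edge of $E_{\le t}\setminus R_j$ leaves any of $A_1,\dots,A_{q_j-1}$. The first vertices of $A_1,\dots,A_{q_j}$ therefore lie in distinct $t$-components of $R_j$, which proves (3).

Every $t$-component of $U$ begins in exactly one block, so

$$\sum_{j=1}^k\sigma_t(R_j)\ \ge\ \sum_{j=1}^k q_j\ =\ \sigma_t(U).$$

Summing over $t=0,\dots,W-1$ gives $\sum_j h(R_j)\ge h(U)$. ∎

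This completes the proof of Theorem 1.

## 6 An O(1)-approximation for metric TSP interdiction

Here the objective is $\operatorname{TSP}(R)$, the least weight of a closed walk in $(V,E\setminus R)$ that passes through all vertices. We recall the reduction from [10].

*Proof of Theorem 2.* Such a walk contains a spanning tree, and traversing each edge of a spanning tree twice gives such a walk. Hence $\operatorname{val}\le\operatorname{TSP}\le2\operatorname{val}$. If $R$ is the set from Theorem 1, then every interdiction set $R'$ satisfies

$$\operatorname{TSP}(R')\le2\operatorname{val}(R')\le10\operatorname{val}(R)\le10\operatorname{TSP}(R).\qquad∎$$

## References

[1] W. Dinkelbach. On nonlinear fractional programming. *Management Science* 13, 1967.

[2] R. Engelberg, J. Könemann, S. Leonardi and J. Naor. Cut problems in graphs with a budget constraint. *Journal of Discrete Algorithms* 5, 2007.

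[3] G. N. Frederickson and R. Solis-Oba. Increasing the weight of minimum spanning trees. *Journal of Algorithms* 33, 1999.

[4] M. Grötschel, L. Lovász and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1, 1981.

[5] A. Linhares and C. Swamy. Improved algorithms for MST and metric-TSP interdiction. *ICALP*, 2017. arXiv:1706.00034.

[6] J. Luo, C. Wang, C. Wang and W. Yu. Two $(2+\epsilon)$-approximation algorithms for minimum spanning tree interdiction. arXiv:2611.24526, 2026.

[7] R. Ostrovsky, Y. Rabani and Y. Siman Tov. Budget and profit approximations for spanning tree interdiction. *APPROX*, 2025. arXiv:2507.19178.

[8] R. Ravi and A. Sinha. Approximating $k$-cuts using network strength as a Lagrangean relaxation. *European Journal of Operational Research* 186, 2008.

[9] A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *Journal of Combinatorial Theory, Series B* 80, 2000.

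[10] R. Zenklusen. An $O(1)$-approximation for minimum spanning tree interdiction. *FOCS*, 2015. arXiv:1508.01448.

## A Recovering the factor 4

Linhares and Swamy [5] improve $5$ to $4$ by rounding between two nested Lagrangian solutions. We follow their plan, with a single random block in place of tree knapsack.

**Lemma 5.** *Let $U\subseteq U'\subseteq E$ with $c(U)\le B<c(U')$. Put $B'=B-c(U)$ and $p=B'/(2c(U'\setminus U))$. One can find in polynomial time an interdiction set $R$ with*

$$h(R)\ge(1-p)\,h(U)+p\,h(U')-W.$$

*Proof.* Let $v_1,\dots,v_n$ be an order compatible with $U'$. For $X\subseteq E$, call the first vertex of each $t$-component of $X$ a *$t$-leader* of $X$. There are $\sigma_t(X)$ of them, and they remain $t$-leaders when $X$ grows.

Let $d(v)$ now be the cost of the edges of $U'\setminus U$ at $v$, and let $L=d(V)=2c(U'\setminus U)>B'$. Repeat the order periodically by setting $v_{i+n}=v_i$. Place its terms on the line at $x_1=0$ and $x_{i+1}=x_i+d(v_i)$.

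Choose $\theta\in[0,L)$ uniformly, and let $J=\{v_a,\dots,v_b\}$ consist of the terms with $\theta<x_i\le\theta+B'$. These terms are distinct vertices, and each vertex lies in $J$ with probability $B'/L=p$. Let $I=\{v_a,\dots,v_{b-1}\}$, so that $d(I)=x_b-x_a\le B'$. If $J$ is empty, take $I=\emptyset$. Let $R$ consist of $U$ and all edges of $U'\setminus U$ with an endpoint in $I$. Then $c(R)\le c(U)+d(I)\le B$.

Fix $t$. As in the proof of (3), every $t$-leader of $U'$ among $v_a,\dots,v_b$, except the last one, has its whole $t$-component in $I$. No edge of $E_{\le t}\setminus R$ leaves that component, so the vertex is a $t$-leader of $R$. In addition, every $t$-leader of $U$ outside $J$ is a $t$-leader of $R$, since $U\subseteq R$. Hence

$$\mathbb E[\sigma_t(R)]\ge p\,\sigma_t(U')-1+(1-p)\,\sigma_t(U).$$

Summing over $t=0,\dots,W-1$ gives the bound in expectation. There are $O(n^2)$ cyclic intervals $I$, so we try them all and keep the best $R$ within the budget. ∎

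**Theorem 6** (Linhares and Swamy [5]). *MST interdiction has a $4$-approximation.*

*Proof.* For $\lambda\ge0$, let $U_\lambda$ be a maximizer of the supermodular function $h-\lambda c$. We may take $U_0=E$, which costs more than $B$. For $\lambda>nW$ we have $U_\lambda=\emptyset$. Bisection over the multiples of $\delta=1/(2B)$ therefore finds $\lambda\ge0$ such that $U=U_{\lambda+\delta}$ and $U'=U_\lambda$ satisfy $c(U)\le B<c(U')$.

The optimality of $U$, supermodularity, and the optimality of $U'$ give, in this order,

$$(\lambda+\delta)\,c(U\setminus U')\le h(U)-h(U\cap U')\le h(U\cup U')-h(U')\le\lambda\,c(U\setminus U').$$

Since costs are positive, $U\subseteq U'$. Let $R$ and $B'$ be as in Lemma 5. The optimality of $U'$ also gives $h(U')-h(U)\ge\lambda\,c(U'\setminus U)$, so by (2),

$$\operatorname{val}(R)\ge\operatorname{val}(U)+\lambda B'/2-W.$$

Comparing $U$ with an optimal interdiction set in the objective $h-(\lambda+\delta)c$, and then using $\delta B'\le\frac12$ and $\operatorname{val}(U)\ge0$, we get

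$$\mathrm{OPT}\le\operatorname{val}(U)+(\lambda+\delta)B'\le2\operatorname{val}(R)+2W+\tfrac12 .$$

By integrality the term $\frac12$ can be dropped. By (1), the better of $R$ and $R_0$ has value at least $\mathrm{OPT}/4$. ∎
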